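\documentclass[a4paper,oneside,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm,enumitem}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\DD}{\mathbb{D}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Cat}{\mathcal{C}\mathrm{at}}
\newcommand{\Set}{\mathcal{S}\mathrm{et}}
\newcommand{\Lens}{\mathcal{L}\mathrm{ens}}
\newcommand{\Net}{\mathcal{N}\mathrm{et}}
\newcommand{\Dbl}{\mathcal{D}\mathrm{bl}_{\mathrm{lax}}}
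\newcommand{\Gr}{\mathcal{G}\mathrm{r}}
\newcommand{\Idx}[1]{\mathcal{I}\mathrm{dx}(\Cat,#1)}
\newcommand{\SPAN}{\mathbb{S}\mathrm{pan}}
\newcommand{\SMULT}{\mathbb{S}\mathrm{Mult}}
\newcommand{\SQ}{\mathbb{S}\mathrm{q}}
\newcommand{\LO}{\mathbb{L}\mathrm{o}}
\newcommand{\TI}{\mathbb{T}\mathrm{i}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\lto}{\nrightarrow}
\DeclareMathOperator{\ob}{ob}

\begin{document}

\title[Existence and uniqueness of Grothendieck constructions]{Existence and uniqueness of Grothendieck constructions for delta lenses and other structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Clarke proved that delta lenses correspond to lax double functors into the double category of split multivalued functions. We determine all correspondences of this form. Four axioms characterise the fibrations over $\Cat$ which consist of the lax double functors into some isofibrant double category, and they allow that double category to be constructed. We then show that it is determined by the total category of the fibration alone, up to equivalence and reversal of connected components. As applications, Clarke's theorem is given a converse, and is extended to delta lenses internal to a suitable category exactly when that category is extensive.
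\end{abstract}

\maketitle

\section{Introduction}

A delta lens, in the sense of Diskin, Xiong, and Czarnecki \cite{DXC}, is a functor together with lifts of morphisms which are chosen compatibly with identities and composition. The split opfibrations are the delta lenses whose lifts are opcartesian \cite{JR}, and they correspond to functors into $\Cat$. Clarke \cite{Clarke25} found an indexed description of all delta lenses, as lax double functors into the double category $\SMULT$ of sets, functions, and split multivalued functions. Arbitrary functors have a similar description in terms of spans \cite{PA,Pare}. In each of these results the double category is supplied in advance and the correspondence is verified afterwards. Two questions are left open: which structures have a Grothendieck construction of this kind, and could a different double category have been used?

This paper answers both questions, by means of a correspondence
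\begin{center}
double categories \quad $\leftrightsquigarrow$ \quad fibrations over $\Cat$ satisfying four axioms
\end{center}
and a theorem which recovers such a fibration from its total category.

\subsection{Overview of the main result}

For a small category $B$, let $\LO(B)$ be the double category which has the morphisms of $B$ as loose morphisms and is trivial in the tight direction. For a double category $\XX$, the lax double functors $\LO(B)\to\XX$, with $B$ varying, form a category $\Idx{\XX}$ fibred over $\Cat$. The main theorem of \cite{Clarke25} is an equivalence
\begin{equation}\label{eq:clarke}
\Idx{\SMULT}\simeq\Lens .
\end{equation}
We say that a fibration $\E\to\Cat$ \emph{has a Grothendieck construction} if it is equivalent over $\Cat$ to some $\Idx{\XX}$.

All double categories are assumed \emph{isofibrant}, meaning that loose morphisms can be transported along tight isomorphisms. This holds for spans, for split multivalued functions, and for every bicategory regarded as a double category. The \emph{reverse} $\XX^{\rev}$ is obtained by reversing the loose morphisms. A \emph{reorientation} of $\XX$ is obtained by reversing some of its connected components.

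\begin{maintheorem}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item A fibration over $\Cat$ has a Grothendieck construction if and only if it satisfies the axioms of Definition~\ref{def:axioms}. The assignment $\XX\mapsto\Idx{\XX}$ is a biequivalence from double categories and lax double functors to a $2$-category of such fibrations.
\item The categories $\Idx{\XX}$ and $\Idx{\YY}$ are equivalent, with no condition on the projections to $\Cat$, if and only if $\YY$ is equivalent to a reorientation of $\XX$.
\item Let $\Sc$ have finite limits and small coproducts, and suppose that the functor $\Set\to\Sc$, $I\mapsto\coprod_I1$, preserves finite limits. The fibration $\Lens_\Sc\to\Cat$ of delta lenses internal to $\Sc$ over ordinary base categories has a Grothendieck construction if and only if $\Sc$ is extensive. In that case,
\[
\Idx{\XX}\simeq\Lens_\Sc
\quad\Longleftrightarrow\quad
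\XX\simeq\SMULT(\Sc)\ \text{ or }\ \XX\simeq\SMULT(\Sc)^{\rev}.
\]
\end{enumerate}
\end{maintheorem}

The equivalence \eqref{eq:clarke} is the case $\Sc=\Set$ of the implication from right to left in (iii). We also prove that it is, up to isomorphism, the only equivalence between these two categories.

\subsection{A proof sketch}

The objects of the double category are found among the objects of $\E$ over the terminal category, and its loose morphisms among the objects over a single arrow. Two loose morphisms are composed by gluing them along their common end and restricting to the composite arrow. The first three axioms say that this makes sense and is associative. They yield a double category $\DD$ and a functor $\E\to\Idx{\DD}$. The fourth axiom is Beck's condition, and it makes both categories monadic over graphs labelled in $\DD$, with the same monad.

Part (ii) needs a different idea, since two fibrations on one category could a priori run in unrelated directions. In $\Idx{\XX}$, the quotient by an involution which acts freely on the base is stable under pullback. In $\Cat$, the quotient by an involution with a fixed object need not be stable. Comparing these facts shows that the two fibrations assign the same set of objects to each object of $\E$. A study of cylinders then shows that they assign the same morphisms, up to direction.

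\subsection{Outline and contributions}

In Section~\ref{sec:networks}, we describe lax double functors as algebras over labelled graphs. In Section~\ref{sec:existence}, we construct the double category of a fibration and prove the existence theorem (Theorem~\ref{thm:existence}). In Section~\ref{sec:functoriality}, we extend it to a biequivalence (Theorem~\ref{thm:biequivalence}), which completes (i). In Section~\ref{sec:uniqueness}, we prove (ii) as Theorem~\ref{thm:uniqueness}.

In Section~\ref{sec:examples}, we turn to applications and to the sharpness of the hypotheses:
\begin{itemize}
\item deriving $\SMULT(\Sc)$ from the axioms and proving (iii) (Theorem~\ref{thm:lenses} and Corollary~\ref{cor:converse});
\item proving that \eqref{eq:clarke} is unique (Corollary~\ref{cor:rigid});
\item showing that the composition axiom of a delta lens is forced by the existence of a Grothendieck construction (Proposition~\ref{prop:putput});
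\item showing that neither the fourth axiom nor isofibrancy can be dropped.
\end{itemize}

\subsection{Context and related work}

The closest result is \eqref{eq:clarke}, and the notation $\Idx{\XX}$ is taken from \cite{Clarke25}. Internal lenses are also due to Clarke \cite{Clarke20}. Other recent Grothendieck constructions allow double categories or $\infty$-categories as bases, each for a specified target \cite{Arkor,Blom,CLPS,Lambert}. Here the base is always an ordinary category and the target is the unknown. We do not treat virtual double categories as targets.

Nerves of bicategories were characterised by Duskin \cite{Duskin} and by Lack and Paoli \cite{LP}, and full faithfulness of nerves is proved in \cite{BFB,LP}. These results are the model for (i). They concern normal morphisms, for which the objects of the bicategory are just the vertices of the nerve. With arbitrary lax functors the vertices are monads, and the objects have to be recognised among them.

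For this purpose we adapt the collapse of a monad, studied by Schultz \cite{Schultz}. Kawase \cite{Kawase} uses collapses and related colimits, together with isofibrancy, to characterise virtual double categories of modules and of enriched profunctors. There a virtual double category is given from the outset. We begin with only a fibration in (i), and only a category in (ii).

The case $\XX=\YY=1$ of Theorem~\ref{thm:uniqueness} is the classical fact that every autoequivalence of $\Cat$ is isomorphic to the identity or to $(-)^{\mathrm{op}}$; see To\"en \cite{Toen} for its homotopical form. We know of no earlier version for general $\XX$. The lemmas of Section~\ref{sec:networks} are variants of the familiar monadicity of enriched categories over enriched graphs \cite{BCSW}, and obtaining coherence from universal properties is a standard method \cite{Hermida}.

\section{Lax double functors and networks}
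\label{sec:networks}

In this section, we fix our conventions and show that $\Idx{\XX}$ is monadic over a category of labelled graphs.

\subsection{Conventions}

Double categories are weak in the loose direction and may be large. A double category $\XX$ has a category $\XX_0$ of objects and tight morphisms, and a category $\XX_1$ of loose morphisms and cells. We write $M\odot N$ for the composite of $M\colon x\lto y$ and $N\colon y\lto z$, we write $I_x$ for the loose identity, and $\alpha,\lambda,\rho$ for the associator and unitors. A cell is \emph{globular} if its tight sides are identities.

Except in Example~\ref{ex:isofibrant}, the boundary functor $\XX_1\to\XX_0\times\XX_0$ is assumed to be an isofibration; this is called horizontal invariance in \cite{Grandis}. Such double categories, with lax double functors and tight transformations, form a $2$-category $\Dbl$. A pseudo double functor $K$ between them is an equivalence in $\Dbl$ whenever $K_0$ and $K_1$ are equivalences of categories \cite[Section~4.4]{Grandis}.

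An object $F$ of $\Idx{\XX}$ consists of a small category $B=\pi F$, objects $F(b)$, loose morphisms $F(u)\colon F(b)\lto F(c)$ for $u\colon b\to c$, and globular cells
\[
\eta_b\colon I_{F(b)}\to F(1_b),\qquad \mu_{u,v}\colon F(u)\odot F(v)\to F(vu)
\]
satisfying the unit and associativity laws. It is \emph{pseudo} if these cells are invertible. A morphism $F\to H$ is a functor $k\colon\pi F\to\pi H$ with tight morphisms $\theta_b\colon F(b)\to H(kb)$ and cells $\theta_u\colon F(u)\to H(ku)$ which commute with $\eta$ and $\mu$. The functor $\pi$ is a fibration, and a morphism is cartesian exactly when its components are invertible.

We write $[n]$ for the ordinal $\{0<\dots<n\}$ and $ij$ for its morphism $i\to j$. Objects, morphisms, and composable pairs in $B$ are identified with functors from $[0]$, $[1]$, and $[2]$. In a fibration $p\colon\E\to\Cat$, the domain $k^*F$ of a cartesian lift of $k$ is the \emph{restriction} of $F$ along $k$. A morphism over an identity is \emph{vertical}, and an object over $[0]$ is a \emph{point}. Thus the points of $\Idx{\XX}$ are the loose monads in $\XX$. The restriction of $F$ along the projection $C\times pF\to pF$ is denoted $C\cdot F$, so that
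\begin{equation}\label{eq:cylinder}
\E(H,C\cdot F)\cong\Cat(pH,C)\times\E(H,F).
\end{equation}

We use Beck's theorem in the following form \cite[Section~3.3]{BW}. A right adjoint $V$ is monadic, in the sense that its comparison functor is an equivalence, if and only if it reflects isomorphisms and every $V$-split pair has a coequaliser preserved by $V$. Here a parallel pair is \emph{$V$-split} if its image has a split coequaliser.

\subsection{Networks}

\begin{definition}
A \emph{network} $\Gamma$ in $\XX$ is a small directed graph $G$ with an object $\Gamma_v$ for each vertex and a loose morphism $\Gamma_e\colon\Gamma_v\lto\Gamma_w$ for each edge $e\colon v\to w$. A morphism $\Gamma\to\Gamma'$ is a graph morphism $g$ with tight morphisms $\theta_v\colon\Gamma_v\to\Gamma'_{gv}$ and cells $\theta_e\colon\Gamma_e\to\Gamma'_{ge}$ whose sides are $\theta_v$ and $\theta_w$.
\end{definition}

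The resulting category $\Net(\XX)$ depends only on the functors $\XX_1\rightrightarrows\XX_0$. Forgetting identities and composition gives a functor $W\colon\Idx{\XX}\to\Net(\XX)$. Let $G^*$ denote the free category on $G$.

\begin{lemma}\label{lem:free}
Let $F$ be pseudo with base $G^*$, and let $\Gamma$ be its restriction to $G$. Then the inclusion $\Gamma\to WF$ is universal from $\Gamma$ to $W$. Every network $\Gamma$ is the restriction of such an object, denoted $\widehat\Gamma$.
\end{lemma}

\begin{proof}
Let $(g,\theta)\colon\Gamma\to WH$. Then $g$ extends uniquely to a functor on $G^*$. Any extension of $\theta$ must satisfy
\[
\theta_{1_v}=\eta^H\circ I_{\theta_v}\circ(\eta^F)^{-1},\qquad
\theta_{eu}=\mu^H\circ(\theta_u\odot\theta_e)\circ(\mu^F)^{-1}
\]
for a path $u$ followed by an edge $e$. Take these equations as a recursive definition; by the unit laws it returns $\theta_e$ when $u$ is empty. Compatibility with $\mu_{u,u'}$ follows by induction on the length of $u'$, using the unit laws when $u'$ is empty and the associativity laws for the inductive step.

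To define $\widehat\Gamma$, send a path to the left-bracketed composite of its labels, and take the canonical isomorphisms as comparison cells. The laws hold by coherence for bicategories.
\end{proof}

In particular, an object $x$, a loose morphism $M$, and a composable pair $(M,N)$ give objects $\widehat x$, $\widehat M$, and $\widehat{(M,N)}$ over $[0]$, $[1]$, and $[2]$. For each $F$, identity components give morphisms
\begin{equation}\label{eq:counits}
\varepsilon_b\colon\widehat{F(b)}\to F,\qquad \varepsilon_u\colon\widehat{F(u)}\to F .
\end{equation}

\begin{lemma}\label{lem:monadic}
The functor $W$ is monadic.
\end{lemma}

\begin{proof}
It has a left adjoint by Lemma~\ref{lem:free}, and it reflects isomorphisms. Let $P_n\Gamma$ have the labelled vertices of $\Gamma$ and one edge for each path of length $n$, labelled by the left-bracketed composite. This defines an endofunctor $P_n$ of $\Net(\XX)$. An object of $\Idx{\XX}$ is a network $\Gamma$ with morphisms $m_0\colon P_0\Gamma\to\Gamma$ and $m_2\colon P_2\Gamma\to\Gamma$ which are the identity on labelled vertices and satisfy the unit and associativity laws.

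Let $F\rightrightarrows H$ be a pair whose image has a split coequaliser $r\colon WH\to\Gamma$. Each $P_n$ preserves this coequaliser, so $m_0$ and $m_2$ descend uniquely to $\Gamma$. The required conditions hold after precomposition with the split epimorphisms $P_nr$, and hence they hold. If $h\colon H\to H'$ coequalises the pair, then $Wh=h'r$ for a unique $h'$, and $h'$ commutes with $m_0$ and $m_2$ because $P_0r$ and $P_2r$ are epimorphisms. So $r$ lifts to a coequaliser, and Beck's theorem applies.
\end{proof}

\section{The double category of a fibration}
\label{sec:existence}

In this section, we state the axioms, build a double category from them, and prove that they characterise the fibrations which have a Grothendieck construction.

\subsection{Nodes, links, and the axioms}

Let $p\colon\E\to\Cat$ be a fibration, and let $\D$ be a class of points closed under isomorphism, whose members we call \emph{nodes}. We will see in Corollary~\ref{cor:nodes} that at most one class can satisfy the axioms, and that it has an intrinsic description.

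A \emph{link} $M\colon x\lto y$ is a cospan $x\to M\leftarrow y$ of cartesian morphisms over $0,1\colon[0]\to[1]$ whose \emph{ends} $x$ and $y$ are nodes. Let $\DD_0$ be the category of nodes, and let $\DD_1$ be the category of links and vertical morphisms between their apices. Such a morphism restricts uniquely to the ends, giving an isofibration $\DD_1\to\DD_0\times\DD_0$. A network of nodes and links is a diagram in $\E$, so we may speak of its cocones and its colimit.

\begin{definition}\label{def:axioms}
The axioms on $(p,\D)$ are as follows.
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} For each $F\in\E$ and each object $b$ of $pF$, there is a terminal morphism $\varepsilon_b\colon F_b\to F$ among the morphisms over $b$ from a node to $F$. For each $u\colon b\to c$ in $pF$, there is a terminal morphism $\varepsilon_u\colon F_u\to F$ among the morphisms over $u$ from a link to $F$, and it can be chosen to restrict to $\varepsilon_b$ and $\varepsilon_c$ on its ends.
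\item\label{G2} Each network $\Gamma$ on a graph $G$ has a colimit $L\Gamma$ over $G^*$, whose coprojections are cartesian over the corresponding vertices and edges.
\item\label{G3} The restriction of $L\Gamma$ along any functor $[2]\to G^*$ is the pushout of its restrictions to $01$ and $12$ over its restriction to the object $1$.
\end{enumerate}
By \ref{G1}, the $F_b$ and $F_u$ form a network $VF$, and composition with the morphisms $\varepsilon$ is a bijection from morphisms of networks $\Gamma\to VF$ to cocones from $\Gamma$ to $F$. Hence $V$ is a functor $\E\to\Net(\DD)$, and \ref{G2} gives $L\dashv V$. The last axiom is:
\begin{enumerate}[label=(G\arabic*),start=4]
\item\label{G4} The functor $V$ reflects isomorphisms, and each $V$-split pair has a coequaliser preserved by $V$.
\end{enumerate}
We say that $p$ \emph{satisfies the axioms} if $(p,\D)$ does so for some $\D$.
\end{definition}

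\subsection{Composition of links}

Assume \ref{G1}--\ref{G3}. For links $M\colon x\lto y$ and $N\colon y\lto z$, let $M\odot N$ be the restriction of the pushout $L(M,N)$ along $02$. The coprojections of $x$ and $z$ factor through it and make it a link $x\lto z$. Let $I_x=[1]\cdot x$, whose legs are the two sections of the projection $I_x\to x$. Both constructions are functorial by their universal properties.

If $m\colon M\to F$ and $n\colon N\to F$ agree on $y$, and $a\colon x\to F$ is any morphism, define
\[
m*n=\bigl(M\odot N\to L(M,N)\xrightarrow{[m,n]}F\bigr),\qquad
i(a)=\bigl(I_x\to x\xrightarrow{a}F\bigr).
\]
Whenever they make sense, we have the equations
\begin{equation}\label{eq:natural}
h\circ(m*n)\circ(f\odot g)=(hmf)*(hng),\qquad h\circ i(a)\circ I_f=i(haf).
\end{equation}

\begin{lemma}\label{lem:cartesian}
If $m$, $n$, and $a$ are cartesian morphisms into $L\Gamma$, then so are $m*n$ and $i(a)$.
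\end{lemma}

\begin{proof}
The pair $(pm,pn)$ defines a functor $k\colon[2]\to G^*$, and $m$ and $n$ exhibit $M$ and $N$ as the restrictions of $k^*L\Gamma$ to $01$ and $12$. By \ref{G3}, the induced morphism $L(M,N)\to k^*L\Gamma$ is invertible, so $[m,n]$ is cartesian. Now $m*n$ and $i(a)$ are composites of cartesian morphisms.
\end{proof}

\begin{proposition}\label{prop:double}
There are unique globular isomorphisms $\alpha$, $\lambda$, and $\rho$ such that
\begin{equation}\label{eq:constraints}
(m*(n*o))\circ\alpha=(m*n)*o,\qquad m\circ\lambda=i(a)*m,\qquad m\circ\rho=m*i(c)
\end{equation}
for all compatible $m,n,o$ into any object $F$, where $a$ and $c$ are the restrictions of $m$ to its ends. They make $\DD$ a double category.
\end{proposition}

\begin{proof}
By \eqref{eq:natural}, the first equation need only be imposed when $m,n,o$ are the coprojections into the colimit $L(M,N,O)$. By Lemma~\ref{lem:cartesian}, both $(m*n)*o$ and $m*(n*o)$ are then cartesian over $03$, and they agree on the ends. So they differ by a unique vertical isomorphism, which is globular. The same argument in $L(M)$ gives $\lambda$ and $\rho$.

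Two vertical morphisms are equal if they become equal after composition with a cartesian morphism. Let $m,n,o,r$ denote coprojections into the colimit of the relevant path of links. After composition with $m*(n*o)$, both sides of the naturality square of $\alpha$ at cells $f,g,h$ become $(mf*ng)*oh$. The unitors are natural in the same way. After composition with $m*(n*(o*r))$, both sides of the pentagon become $((m*n)*o)*r$. After composition with $m*n$, both sides of the triangle become $(m*i(c))*n$.
\end{proof}

\subsection{The existence theorem}

For $F\in\E$, axiom \ref{G1} gives unique cells $\eta_b$ and $\mu_{u,v}$ with
\begin{equation}\label{eq:Phi}
\varepsilon_{1_b}\circ\eta_b=i(\varepsilon_b),\qquad
\varepsilon_{vu}\circ\mu_{u,v}=\varepsilon_u*\varepsilon_v .
\end{equation}
They are globular by terminality of the $\varepsilon_b$. After composition with the appropriate $\varepsilon$, the associativity and unit laws become instances of \eqref{eq:constraints}, so they hold by terminality. Likewise \eqref{eq:natural} shows that $Vh$ commutes with $\eta$ and $\mu$ for each morphism $h$. We obtain a functor $\Phi\colon\E\to\Idx{\DD}$ over $\Cat$ with $W\Phi=V$.

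\begin{theorem}\label{thm:existence}
A fibration over $\Cat$ has a Grothendieck construction if and only if it satisfies the axioms. In that case $\Phi$ is an equivalence.
\end{theorem}

\begin{proof}
Suppose that the axioms hold. By \ref{G2}, the restriction of $L\Gamma$ to any object is a node, so its restriction to any morphism is a link. Hence all the morphisms $\varepsilon_b$ and $\varepsilon_u$ into $L\Gamma$ are cartesian. Lemma~\ref{lem:cartesian} and \eqref{eq:Phi} now show that $\Phi L\Gamma$ is pseudo. Since the coprojections are cartesian, the unit $\Gamma\to VL\Gamma=W\Phi L\Gamma$ identifies $\Gamma$ with the restriction of $\Phi L\Gamma$ to $G$.

By Lemma~\ref{lem:free}, we therefore have $\Phi L\dashv W$, with the same unit as $L\dashv V$. Counits are determined by the triangle identity, so $\Phi$ takes the counit at $F$ to the counit at $\Phi F$. Thus the two adjunctions induce the same monad, and $\Phi$ commutes with their comparison functors. These are equivalences by \ref{G4} and Lemma~\ref{lem:monadic}, and so is $\Phi$.

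For the converse, the axioms are invariant under equivalence over $\Cat$, so let $\E=\Idx{\XX}$. Take as nodes the points isomorphic to some $\widehat x$. An object over $[1]$ whose two unit cells are invertible is pseudo, by the unit laws. So Lemma~\ref{lem:free} shows that $x\mapsto\widehat x$ and $M\mapsto\widehat M$ are equivalences $\XX_0\to\DD_0$ and $\XX_1\to\DD_1$. The induced functor $\Net(\XX)\to\Net(\DD)$ is fully faithful. It is essentially surjective: choose preimages of all the labels, and use isofibrancy to give each edge label the chosen ends.

The morphisms \eqref{eq:counits} verify \ref{G1} and identify $V$ with $W$. Lemma~\ref{lem:free} gives \ref{G2}. It also gives \ref{G3}, since restrictions of pseudo objects are pseudo and $[2]$ is free on $01$ and $12$. Lemma~\ref{lem:monadic} gives \ref{G4}.
\end{proof}

\section{Collapses and lax double functors}
\label{sec:functoriality}

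In this section, we show that a fibration detects when two monads have the same underlying object. This determines the nodes, and characterises the functors between fibrations which come from lax double functors.

\subsection{Collapses}

Let $\M$ be the monoid $\{1,e\}$ with $e^2=e$, regarded as a category. Let $A$ be a point of a fibration over $\Cat$, and let $j\colon\M\cdot A\to H$ be a vertical morphism whose restriction to the unique object is invertible. For morphisms $u,v$ of $\M$, write $H|_u$ and $H|_{u,v}$ for the corresponding restrictions of $H$ to $[1]$ and $[2]$. Since $H|_1\cong[1]\cdot A\cong(\M\cdot A)|_e$, the morphism $j$ induces a vertical morphism $\bar\jmath\colon H|_1\to H|_e$.

\begin{definition}
Such a morphism $j$ is \emph{unital} if there are vertical morphisms
\[
H|_{1,e}\longrightarrow H|_{e,e}\longleftarrow H|_{e,1}
\]
whose restrictions to $(01,12,02)$ are $(\bar\jmath,1,1)$ and $(1,\bar\jmath,1)$, respectively. A \emph{collapse} is a morphism of points $A\to C$ which is a pushout of a unital $j$ along the projection $\M\cdot A\to A$.
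\end{definition}

\begin{lemma}\label{lem:collapse}
The collapses in $\Idx{\XX}$ are the monad morphisms whose tight component is invertible.
\end{lemma}

\begin{proof}
Replacing $H$ by an isomorphic object, we may assume that $j$ restricts to the identity of $A$. Then $C=H(e)$ is an $A$-bimodule with an associative multiplication $\mu_{e,e}$, and $j$ amounts to a globular cell $\bar\jmath\colon A\to C$ preserving the actions and the multiplication. Unitality says exactly that
\[
\mu_{1,e}=\mu_{e,e}\circ(\bar\jmath\odot1),\qquad \mu_{e,1}=\mu_{e,e}\circ(1\odot\bar\jmath).
\]
In that case $C$ is a monad with unit $\bar\jmath\eta$, and $\bar\jmath$ is a globular monad morphism. Conversely, these formulas produce a unital $j$ from any globular monad morphism.

Consider a cocone from $A\leftarrow\M\cdot A\to H$ to $F$. Its leg $H\to F$ lies over a constant functor, with value $b$ say. It consists of a tight morphism and a multiplicative cell $\theta_e\colon C\to F(1_b)$ such that $\theta_1=\theta_e\bar\jmath$ preserves the unit; compatibility with the actions follows from the displayed formulas. This is precisely a morphism from the point $C$ to $F$. So the pushout is $\bar\jmath\colon A\to C$, and the collapses are the globular monad morphisms followed by isomorphisms. By isofibrancy, these are all the monad morphisms with invertible tight component.
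\end{proof}

\begin{corollary}\label{cor:nodes}
If $(p,\D)$ satisfies the axioms, then a point $A$ is a node if and only if $\E(A,-)$ takes collapses to bijections.
\end{corollary}

\begin{proof}
For a node $x$, the point $\Phi x\cong\Phi L(x)$ is pseudo, and so is isomorphic to $\widehat x$. We may therefore work in $\Idx{\DD}$, with the $\widehat x$ as nodes. Morphisms from $\widehat x$ to a monad on $y$ are tight morphisms $x\to y$, so $\widehat x$ has the stated property. If a monad $A$ on $x$ has the property, then the collapse $\varepsilon\colon\widehat x\to A$ has a section $r$. The endomorphism $r\varepsilon$ of $\widehat x$ has identity tight component, and hence is the identity.
\end{proof}

\subsection{The biequivalence}

Let $\Gr$ be the $2$-category of fibrations satisfying the axioms, functors over $\Cat$ which preserve cartesian morphisms and collapses, and vertical natural transformations. By Lemma~\ref{lem:collapse}, postcomposition with a lax double functor $K\colon\XX\to\YY$ is a morphism $K_!\colon\Idx{\XX}\to\Idx{\YY}$ of $\Gr$.

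\begin{lemma}\label{lem:elements}
Let $\Psi\colon\Idx{\XX}\to\Idx{\YY}$ be a morphism of $\Gr$. For the morphisms \eqref{eq:counits}, the tight component of $\Psi\varepsilon_b$ and the component of $\Psi\varepsilon_u$ at $01$ are invertible.
\end{lemma}

\begin{proof}
The first claim holds because $\varepsilon_b$ is a collapse followed by a cartesian morphism. For the second, we may replace $F$ by $u^*F$. So let $F$ lie over $[1]$, put $M=F(01)\colon x\lto y$, and write $\varepsilon\colon\widehat M\to F$.

Let $d\colon[3]\to[1]$ send $0,1$ to $0$ and $2,3$ to $1$. Form $N$ from $d^*F$ by replacing its values at $00$ and $33$ by $I_x$ and $I_y$, acting by the unitors. Then $d^*\varepsilon$ factors as
\[
d^*\widehat M\longrightarrow N\longrightarrow d^*F,
\]
where the second morphism is given by the unit cells at $00$ and $33$ and by identities elsewhere. The first morphism is invertible over $\{0,3\}$, the second is invertible over $\{1,2\}$, and both restrict to collapses at every object.

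Applying $\Psi$ gives a factorisation of $d^*\Psi\varepsilon$ as
\[
H^0=d^*\Psi\widehat M\xrightarrow{\ f\ }H^1\xrightarrow{\ g\ }d^*\Psi F=H^2,
\]
in which $f_{03}$, $g_{12}$, and all the tight components are invertible. By isofibrancy we may replace $H^1$ and $\Psi F$ by isomorphic objects so that the tight components are identities. The unit cells of $\Psi\widehat M$ are cells $I\to H^0(01)$ and $I\to H^0(23)$. Composing them with $f$ and $gf$ gives such cells for $H^1$ and $H^2$. They define
\[
c^i\colon H^i(12)\cong(I\odot H^i(12))\odot I\to(H^i(01)\odot H^i(12))\odot H^i(23)\to H^i(03),
\]
and these cells commute with $f$ and $g$. By the unit laws, $c^0$ and $c^2$ are identities. Thus $c^1f_{12}=f_{03}$ and $g_{03}c^1=g_{12}$ are both invertible. It follows that $c^1$ is invertible, and then so are $f_{12}$ and $(\Psi\varepsilon)_{01}=g_{12}f_{12}$.
\end{proof}

\begin{theorem}\label{thm:biequivalence}
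The $2$-functor $\Idx{-}\colon\Dbl\to\Gr$ is a biequivalence.
\end{theorem}

\begin{proof}
Equivalences over $\Cat$ preserve cartesian morphisms and collapses, so the $2$-functor is surjective up to equivalence by Theorem~\ref{thm:existence}.

Let $\Psi$ be as in Lemma~\ref{lem:elements}. Put $Kx=(\Psi\widehat x)(0)$. Let $KM\colon Kx\lto Ky$ be obtained by transporting $(\Psi\widehat M)(01)$ along the tight isomorphisms induced by the cartesian morphisms $\widehat x\to\widehat M\leftarrow\widehat y$. This defines functors $\XX_0\to\YY_0$ and $\XX_1\to\YY_1$ which preserve boundaries. By Lemma~\ref{lem:elements}, the morphisms $\Psi\varepsilon_b$ and $\Psi\varepsilon_u$ give an isomorphism of networks $K(WF)\cong W\Psi F$, natural in $F$. Transporting structure along it, we may assume that $\Psi$ acts on underlying networks by applying $K$.

Define $\eta^K_x\colon I_{Kx}\to KI_x$ to be the unit cell of $\Psi\widehat x$. Define $\mu^K_{M,N}\colon KM\odot KN\to K(M\odot N)$ to be the cell $\mu_{01,12}$ of $\Psi\widehat{(M,N)}$. These are natural because $\Psi$ is a functor. For composable $u,v$ in $\pi F$, the canonical morphism $\widehat{(F(u),F(v))}\to F$ has component $\mu^F_{u,v}$ at $02$. Applying $\Psi$ to it, and to $\varepsilon_b$, gives
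\[
\mu^{\Psi F}_{u,v}=K(\mu^F_{u,v})\circ\mu^K,\qquad \eta^{\Psi F}_b=K(\eta^F_b)\circ\eta^K .
\]
By these formulas, the associativity law of $\Psi\widehat{(M,N,O)}$ and the unit laws of $\Psi\widehat M$ are the axioms for $K$ to be a lax double functor. The same formulas then say that $\Psi=K_!$.

Finally, let $\tau\colon K_!\Rightarrow K'_!$ be vertical. Let $t_x$ be the tight component of $\tau_{\widehat x}$, and let $t_M$ be the component of $\tau_{\widehat M}$ at $01$. Naturality at \eqref{eq:counits} shows that the components of every $\tau_F$ are the $t_{F(b)}$ and $t_{F(u)}$. The family $t$ is natural in tight morphisms and cells, and the cases $F=\widehat x$ and $F=\widehat{(M,N)}$ show that it respects the comparison cells. So $t$ is the unique tight transformation inducing $\tau$.
\end{proof}

\section{Recovering a double category from its category of lax functors}
\label{sec:uniqueness}

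In this section, we show that the projection $\Idx{\XX}\to\Cat$ is determined by its domain, up to orientation, and we deduce the uniqueness theorem.

The \emph{components} of $\XX$ are the classes of objects joined by zigzags of tight and loose morphisms. A lax double functor sends each component of its base into one component of $\XX$. If $\XX'$ is a reorientation of $\XX$, then taking opposites of the affected components of each base is an isomorphism of categories $\Idx{\XX}\cong\Idx{\XX'}$.

\subsection{Colimits and double covers}

\begin{lemma}\label{lem:colimits}
The functor $\pi\colon\Idx{\XX}\to\Cat$ preserves all colimits which exist. For each $F$ and $C$, the object $C\cdot F$ is the colimit of the objects $[n]\cdot F$, indexed by the category of simplices $[n]\to C$. If $C$ is discrete, then $C\cdot F$ is the coproduct of $\ob C$ copies of $F$.
\end{lemma}

\begin{proof}
Let $F$ be the colimit of objects $F_i$. By \eqref{eq:cylinder}, functors $\pi F\to C$ correspond to sections of $C\cdot F\to F$. These correspond to cocones $F_i\to C\cdot F$ lifting the coprojections, and so to cocones $\pi F_i\to C$. This proves the first claim.

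A morphism out of $C\cdot F$ consists of data at the objects and morphisms of $C\times\pi F$, subject to equations at objects, morphisms, and composable pairs. Each of these comes from $[n]\times\pi F$, along the simplex of dimension $n\le2$ given by its first coordinate. So such a morphism is the same as a compatible family of morphisms out of the $[n]\cdot F$. When $C$ is discrete, it is just a family of morphisms out of $F$.
\end{proof}

\begin{lemma}\label{lem:covers}
Let $\sigma$ be an involution of $F\in\Idx{\XX}$ which fixes no object of $\pi F$. Then $\sigma$ and $1_F$ have a coequaliser $r\colon F\to F/\sigma$. The pullback of $r$ along any morphism exists, and is the coequaliser of the induced involution and the identity.
\end{lemma}

\begin{proof}
Put $B=\pi F$. The orbits of objects and morphisms form a category $B/\sigma$. The functor $B\to B/\sigma$ is a \emph{double cover}: each object, morphism, or composable string has exactly two lifts, which are exchanged by $\sigma$.

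Choose one lift of each object and morphism of $B/\sigma$, and label it by the value of $F$ at that lift. Using isofibrancy, transport the label of each morphism along components of $\sigma$ so that its ends are the chosen labels. This gives a network and a $\sigma$-invariant morphism $r$ into it from $WF$, with invertible components. Since $\sigma$ commutes with $\eta$ and $\mu$, the two lifts of an object or composable pair induce the same comparison cell. The laws hold because they hold at a lift. So we obtain an object $F/\sigma$ and an invariant cartesian morphism $r$ over $B\to B/\sigma$.

Any invariant cartesian morphism over a double cover is a coequaliser of the involution and the identity. Indeed, the components of an invariant morphism at two lifts agree under the identifications made by $r$, so they descend uniquely, and the required equations can be checked at a lift. The pullback of $r$ along any morphism exists and is cartesian over the pullback of $B\to B/\sigma$, which is again a double cover. This proves the last claim.
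\end{proof}

\subsection{Comparing two fibrations}

In this subsection $p,q\colon\E\to\Cat$ are two fibrations on the same category, equivalent over $\Cat$ to $\Idx{\XX}$ and $\Idx{\YY}$, respectively. We speak of $p$-points and $q$-points, and write $C\cdot_pF$ and $C\cdot_qF$.

For discrete $C$, both $\Cat(pF,C)$ and $\Cat(qF,C)$ are naturally the set of sections of the codiagonal $\coprod_CF\to F$. Hence $pF$ is empty, or connected, if and only if $qF$ is.

\begin{lemma}\label{lem:fixed}
If an involution $\sigma$ of $H\in\E$ fixes no object of $pH$, then it fixes no object of $qH$.
\end{lemma}

\begin{proof}
Suppose that $\sigma$ fixes an object $y$ of $Y=qH$. Let $Z$ be the five-element poset
\[
a_+,\,a_-\ <\ b\ <\ c_+,\,c_-
\]
with the involution that changes signs. Give $U=Z\cdot_qH$ the diagonal involution, again written $\sigma$. The projection $U\to H$ is equivariant, so no object of $pU$ is fixed. Lemma~\ref{lem:covers}, applied to $p$, gives a pullback-stable coequaliser $r\colon U\to U/\sigma$.

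As $q$ preserves coequalisers, the invariant functor $Z\times Y\to[2]$ sending $a_\pm,b,c_\pm$ to $0,1,2$ descends to $q(U/\sigma)$. Let $R\to U/\sigma$ be $q$-cartesian over the inclusion of the full subcategory lying over $\{0,2\}$. Its pullback along $r$ is the $q$-restriction of $U$ to $Z'\times Y$, where $Z'=Z\setminus\{b\}$. By stability, $qR$ is therefore the coequaliser in $\Cat$ of the involution and the identity of $Z'\times Y$.

There is an invariant functor from $Z'\times Y$ to the group $\{\pm1\}$, which sends morphisms over $a_i\to c_j$ to the product of the signs $i$ and $j$, and morphisms over identities to $1$. Consequently the morphisms
\[
(a_+\to c_+,\,1_y)\qquad\text{and}\qquad(a_+\to c_-,\,1_y)
\]
have different images in the subcategory $qR$ of $q(U/\sigma)$. But they are the composites of $(a_+\to b,1_y)$ with the two morphisms $(b\to c_\pm,1_y)$, which are exchanged by $\sigma$. So their images in $q(U/\sigma)$ are equal, a contradiction.
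\end{proof}

\begin{lemma}\label{lem:objects}
There is a bijection $\ob qF\cong\ob pF$, natural in $F$. Under it, the $p$-restriction and the $q$-restriction of $F$ to the full subcategory on a given set of objects are isomorphic over $F$.
\end{lemma}

\begin{proof}
Let $A$ be a $q$-point. We claim that the nonempty category $pA$ has only one object. Otherwise, choose distinct objects $b_0,b_1$ and a functor $k\colon pA\to J$ to the codiscrete category on $\{0,1\}$ with $kb_i=i$. Let $s,e_0,e_1\colon A\to J\cdot_pA$ be the sections corresponding to $k$ and to the two constant functors. Then $s$ and $e_i$ agree on the $p$-restriction $A_i$ of $A$ to $b_i$. Since $qA_i$ is nonempty and $qA=[0]$, we get $qe_0=qs=qe_1$. The involution of $J\cdot_pA$ which exchanges $0$ and $1$ takes $e_0$ to $e_1$, so it fixes an object of $q(J\cdot_pA)$. This contradicts Lemma~\ref{lem:fixed}.

Define $\beta_F\colon\ob qF\to\ob pF$ by taking the $q$-restriction $A\to F$ to a given object, and then the image of the unique object of $pA$. This is natural in $F$. Symmetrically we get a natural map $\beta'$ in the other direction. The natural endomorphism $\beta\beta'$ of $\ob p(-)$ is the identity on $p$-points, and hence everywhere, by restriction. The same holds for $\beta'\beta$.

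For the last claim, each restriction is terminal among the morphisms into $F$ whose object function lands in the given set.
\end{proof}

From now on we identify $\ob pF$ with $\ob qF$.

\begin{proposition}\label{prop:pq}
After reorienting $\XX$, and changing $p$ accordingly, there is a natural isomorphism $p\cong q$.
\end{proposition}

\begin{proof}
For $F\in\E$, put $B=pF$ and $T_F(C)=p(C\cdot_qF)$. This category has object set $\ob C\times\ob B$, and $C\to[0]$ induces a functor $\omega\colon T_F(C)\to B$. By Lemma~\ref{lem:objects}, $T_F$ takes full inclusions to full embeddings. For discrete $C$, the category $T_F(C)$ is a coproduct of copies of $B$. In particular, $T_F[1]$ consists of two full copies of $B$ and the hom-sets
\[
S(b,c)=T_F[1]\bigl((0,b),(1,c)\bigr),\qquad S'(b,c)=T_F[1]\bigl((1,b),(0,c)\bigr).
\]

\emph{Step 1: orientation.} For all $b,c,d$ we have
\begin{equation}\label{eq:exclusion}
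S(b,c)\times S'(c,d)=\emptyset=S'(b,c)\times S(c,d).
\end{equation}
Otherwise, taking $C$ to be $0\to1\leftarrow2$ or $0\leftarrow1\to2$, respectively, we would obtain a morphism $(0,b)\to(2,d)$ in $T_F(C)$. This is impossible because the full subcategory $\{0,2\}$ is discrete.

If $A$ is a $p$-point, then $qA$ and $[1]\times qA$ are connected, so $T_A[1]$ is connected. By \eqref{eq:exclusion}, exactly one of its sets $S$ and $S'$ is nonempty. Call $A$ \emph{positive} or \emph{negative} accordingly. The two ends of a morphism of $p$-points have the same sign.

Give $b\in B$ the sign of the restriction $b^*F$. If $b$ is positive, the morphism $b^*F\to F$ provides $e_b\in S(b,b)$ with $\omega e_b=1_b$. If $b$ is negative, it provides an element of $S'(b,b)$. Composing these with a morphism $b\to c$ and using \eqref{eq:exclusion}, we see that $b$ and $c$ have the same sign.

Now every monad on $x$ receives a morphism from $\widehat x$. A tight morphism $x\to y$ gives a morphism $\widehat x\to\widehat y$, and a loose morphism $M\colon x\lto y$ gives the object $\widehat M$ with ends $\widehat x$ and $\widehat y$. So the sign is constant on each component of $\XX$. Reversing a component replaces $T_A[1]$ by its opposite for each point $A$ in that component. We may therefore assume that all $p$-points are positive.

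\emph{Step 2: cylinders.} All the sets $S'(b,c)$ are now empty, by \eqref{eq:exclusion}. We claim that $\omega\colon S(b,c)\to B(b,c)$ is bijective. It is surjective, since $\omega(e_c\circ u)=u$. Given $s\in S(b,c)$, compose the image of $s$ under $T_F(01)$ with the image of $e_c$ under $T_F(12)$, inside $T_F[2]$. By fullness, the result is the image of some $s'\in S(b,c)$ under $T_F(02)$. Applying the two surjections $[2]\to[1]$ gives
\[
s'=\omega(e_c)\circ s=s,\qquad s'=e_c\circ\omega(s).
\]
So $s$ is determined by $\omega(s)$, as claimed.

Any two elements of $[n]$ span a full subcategory isomorphic to $[0]$ or $[1]$. Hence there is an isomorphism $T_F[n]\cong[n]\times B$ which is the identity on objects and has second component $\omega$. It is natural in $[n]$ and $F$. Every category is the colimit of its simplices, and $-\times B$ preserves colimits. Lemma~\ref{lem:colimits} therefore gives an isomorphism
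\[
T_F(C)\cong C\times pF
\]
which is natural in $C$ and $F$ and is the identity on objects.

\emph{Step 3: the isomorphism.} The identity of $qF$ corresponds to a section $F\to qF\cdot_qF$. Applying $p$ to it gives a natural functor
\[
\tau_F\colon pF\to T_F(qF)\cong qF\times pF\to qF
\]
which is the identity on objects. For a $q$-point $A$, the functor $\tau\colon[1]\times pA\to q([1]\cdot_pA)$ shows that $A$ is positive when the roles of $p$ and $q$ are exchanged. So the same argument gives a natural identity-on-objects functor $\tau'_F\colon qF\to pF$, with no further reorientation.

The composite $\tau'_F\tau_F$ is the identity when $pF=[1]$. By naturality with respect to restriction along morphisms of $pF$, it is the identity for all $F$. Symmetrically, $\tau_F\tau'_F=1$.
\end{proof}

\subsection{The uniqueness theorem}

\begin{theorem}\label{thm:uniqueness}
Every equivalence of categories $\Psi\colon\Idx{\XX}\to\Idx{\YY}$ is isomorphic to a composite
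\[
\Idx{\XX}\cong\Idx{\XX'}\xrightarrow{\ K_!\ }\Idx{\YY},
\]
where $\XX'$ is a reorientation of $\XX$ and $K\colon\XX'\to\YY$ is an equivalence. Conversely, every such composite is an equivalence.
\end{theorem}

\begin{proof}
Let $\E$ be the category of triples $(F,H,\Psi F\cong H)$. Its two projections are surjective equivalences, so composing them with $\pi$ gives fibrations $p$ and $q$ as above. By Proposition~\ref{prop:pq}, after reorienting $\XX$ we have $\pi\Psi\cong\pi$. As fibrations lift isomorphisms, $\Psi$ is then isomorphic to an equivalence over $\Cat$. This is an equivalence in $\Gr$, so by Theorem~\ref{thm:biequivalence} it is isomorphic to $K_!$ for an equivalence $K$. The converse holds by $2$-functoriality.
\end{proof}

\section{Examples and applications}
\label{sec:examples}

\subsection{Internal delta lenses}

Let $\Sc$ be a locally small category with finite limits and small coproducts, such that the functor $\Delta\colon\Set\to\Sc$, $I\mapsto\coprod_I1$, preserves finite limits. Each small category $B$ then gives an internal category $\Delta B$. Following \cite{Clarke20}, a \emph{delta lens} over $B$ is an internal functor $f\colon A\to\Delta B$ with a morphism $\varphi\colon A_0\times_{\Delta B_0}\Delta B_1\to A_1$ such that, on generalised elements:
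\begin{enumerate}[label=(DL\arabic*)]
\item\label{DL1} $\varphi(a,u)$ has domain $a$ and lies over $u$;
\item\label{DL2} $\varphi(a,1_{fa})=1_a$;
\item\label{DL3} $\varphi(a,vu)=\varphi(a',v)\circ\varphi(a,u)$, where $a'$ is the codomain of $\varphi(a,u)$.
\end{enumerate}
A morphism is a functor between the bases together with an internal functor over it which preserves $\varphi$. The resulting category $\Lens_\Sc$ is fibred over $\Cat$ by pullback, and $\Lens_{\Set}=\Lens$.

Define $\SMULT(\Sc)$ as $\SMULT$ is defined in \cite{Clarke25}, with $\Sc$ in place of $\Set$. Its tight category is $\Sc$. A loose morphism is a span $X\xleftarrow{s}M\xrightarrow{t}Y$ with a section $\sigma$ of $s$, and a cell is a morphism of spans preserving the sections. Spans are composed by pullback, with the section $a\mapsto(\sigma a,\sigma' t\sigma a)$.

We call $\Sc$ \emph{extensive} if the coproduct functor $\prod_i\Sc/X_i\to\Sc/\coprod_iX_i$ is an equivalence for every small family. This is the infinitary form of the notion in \cite{CLW}. Examples include $\Cat$, topological spaces, and all Grothendieck toposes.

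\begin{theorem}\label{thm:lenses}
The fibration $\Lens_\Sc\to\Cat$ has a Grothendieck construction if and only if $\Sc$ is extensive. In that case $\Lens_\Sc\simeq\Idx{\SMULT(\Sc)}$ over $\Cat$.
\end{theorem}

\begin{proof}
In $\Idx{\XX}$, the fibre over a discrete category $I$ is the product of the fibres over its elements. A delta lens over $I$ is just an internal functor to $\Delta I$. So if there is a Grothendieck construction, pullback gives an equivalence $\Cat(\Sc)/\Delta I\to\Cat(\Sc)^I$. The functor $\Sc/\Delta I\to\Sc^I$ is then fully faithful, by restriction to discrete internal categories. It is essentially surjective, by passing to objects of objects. Its left adjoint $\coprod\colon\Sc^I\to\Sc/\Delta I$ is therefore an equivalence, and slicing over a family $(X_i)$ shows that $\Sc$ is extensive.

Now let $\Sc$ be extensive. We verify the axioms, taking the discrete internal categories as nodes. In a delta lens over $B$, the objects $A_0$ and $A_1$ are the coproducts of their fibres $A_b$ and $A_u$. The lifts make each $A_u$ a loose morphism $A_b\lto A_c$ in $\SMULT(\Sc)$. A link has $A_0\cong X+Y$ and $A_1\cong X+M+Y$, so it amounts to a single loose morphism $M\colon X\lto Y$. By \ref{DL2}, a morphism over $u$ from this link to a delta lens $A$ is exactly a cell $M\to A_u$. Likewise a morphism over $b$ from a node $X$ is a morphism $X\to A_b$. This proves \ref{G1}. It also identifies $V$ with the functor which forgets identities and composition, retaining the internal graph, the base graph, and the lifts.

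Given a network $\Gamma$ on $G$, define a delta lens over $G^*$ whose fibre over a path is the iterated pullback of its labels. Composition is concatenation, and paths are lifted one edge at a time. A cocone from $\Gamma$ to $A$ extends uniquely to an internal functor, by composing in $A$. This functor preserves lifts because $A$ satisfies \ref{DL2} and \ref{DL3}. This proves \ref{G2}. The fibre over a concatenation of two paths is the composite of their fibres, so each restriction to $[2]$ is again of this form. This proves \ref{G3}.

The functor $V$ reflects isomorphisms. Let $r\colon VA\to\Gamma$ be a split coequaliser of the image of a parallel pair. Apply the argument of Lemma~\ref{lem:monadic}, with $P_n$ now taking paths of length $n$ in both the internal graph and the base graph. It gives unique category structures on these graphs for which $r$ is a pair of functors, and it gives the universal property. Axioms \ref{DL2} and \ref{DL3} pass to $\Gamma$, since $r$ preserves all the structure and each generalised element $(a,u,v)$ lifts along the section of $r$. This proves \ref{G4}.

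Finally, the composite of two links is the fibre of $L(M,N)$ over $02$, which is their composite in $\SMULT(\Sc)$, and $I_X$ is the identity span. The operations $m*n$ and $i(a)$ are given by composition and identities in the target. So the canonical isomorphisms of pullbacks satisfy \eqref{eq:constraints}. We thus have a pseudo double functor $\SMULT(\Sc)\to\DD$ which is an equivalence on both underlying categories. Theorem~\ref{thm:existence} completes the proof.
\end{proof}

\subsection{A converse to the Grothendieck construction for delta lenses}

\begin{corollary}\label{cor:converse}
Let $\Sc$ be extensive. The category $\Idx{\XX}$ is equivalent to $\Lens_\Sc$ if and only if $\XX$ is equivalent to $\SMULT(\Sc)$ or to $\SMULT(\Sc)^{\rev}$.
\end{corollary}

\begin{proof}
Since $\Sc$ has a terminal object, $\SMULT(\Sc)$ has one component. Apply Theorems~\ref{thm:lenses} and~\ref{thm:uniqueness}.
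\end{proof}

In the same way, up to equivalence and reversal, $\SPAN$, $\SQ(\Set)$, and $\SQ(\Cat)$ are the only double categories which classify functors, discrete opfibrations, and split opfibrations, respectively. Here $\SQ$ denotes the double category of commutative squares, and the three classifications are recalled in \cite{Clarke25}.

\begin{corollary}\label{cor:rigid}
Every autoequivalence of $\Lens$ is isomorphic to the identity. Hence any two equivalences $\Idx{\SMULT}\to\Lens$ are isomorphic.
\end{corollary}

\begin{proof}
In $\SMULT$ there is a loose morphism $\emptyset\lto1$ but none $1\lto\emptyset$, so $\SMULT\not\simeq\SMULT^{\rev}$. By Theorem~\ref{thm:uniqueness}, it suffices to show that every autoequivalence $K$ of $\SMULT$ is isomorphic to the identity.

The autoequivalence $K_0$ of $\Set$ is isomorphic to the identity. We have $\SMULT_1=[\mathcal K,\Set]$, where $\mathcal K$ is generated by $s\colon m\to x$, $\sigma\colon x\to m$, and $t\colon m\to y$, subject to $s\sigma=1$. Idempotents split in $\mathcal K$, so $K_1$ is induced by an autoequivalence of $\mathcal K$. This must fix $m$, the only object with two endomorphisms, and its retract $x$. It then fixes $y$, $s$, $\sigma$, and $t\sigma$. As $\mathcal K(m,y)=\{t,t\sigma s\}$, it also fixes $t$. So $K_1\cong1$. The two isomorphisms respect boundaries, because evaluation at $x$ and at $y$ have no nontrivial automorphisms. We may thus assume that $K_0$ and $K_1$ are identities.

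The unit comparison is a globular endomorphism of an identity span, so it is the identity. The composition comparison is a natural globular endomorphism of $M\odot N$. By naturality, it suffices to treat the pair $(M,N)$ freely generated by two composable elements. The composite of that pair has three elements, with three different targets, so its only globular endomorphism is the identity.
\end{proof}

\subsection{The composition axiom is necessary}

Call a functor \emph{well-behaved} when it is equipped with lifts satisfying only \ref{DL1} and \ref{DL2}, and define morphisms as in $\Lens$. The next result shows that \ref{DL3} cannot be replaced by a weaker condition, whichever double category is used.

\begin{proposition}\label{prop:putput}
Let $\E$ be a full subcategory of well-behaved functors which is closed under pullback and contains the identity of $[0]$. If $\E\to\Cat$ has a Grothendieck construction, then every object of $\E$ is a delta lens.
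\end{proposition}

\begin{proof}
We first show that, for any point $A$ of $\Idx{\XX}$, the object $[2]\cdot A$ is the pushout of its restrictions to $01$ and $12$ over $1$. Let $m$ be the multiplication of $A$. A morphism $[2]\cdot A\to F$ is given by cells $\theta_{ij}$ out of $A$, unital when $i=j$, such that $\mu(\theta_{ij}\odot\theta_{jk})=\theta_{ik}m$. Suppose that they are given over $\{0,1\}$ and $\{1,2\}$. By associativity, $\mu(\theta_{01}\odot\theta_{12})$ coequalises $m\odot1$ and $(1\odot m)\alpha$. These have split coequaliser $m$, so there is a unique $\theta_{02}$ satisfying the equation for $(0,1,2)$. The equations for $(0,0,2)$ and $(0,2,2)$ follow from associativity, after precomposition with the split epimorphisms $1\odot m$ and $m\odot1$.

Now take $A\in\E$ to be the identity of $[0]$. A morphism $[n]\cdot A\to F$ is a functor from $[n]$ to the total category of $F$ which sends every morphism to a chosen lift. The pushout property says that chosen lifts are closed under composition, which is \ref{DL3}.
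\end{proof}

\subsection{Two counterexamples}

\begin{example}
Axiom \ref{G4} does not follow from the others. Let $\E$ be the full subfibration of the codomain fibration of $\Cat$ on the functors with unique lifting of factorisations. Its points are the discrete categories, and we take all of them as nodes. The links are spans. Axiom \ref{G1} holds by restriction. Axioms \ref{G2} and \ref{G3} hold because a graph morphism induces a functor of free categories with unique lifting of factorisations. But $\Phi$ is the inclusion of $\E$ into the category of all functors, which is not an equivalence.
\end{example}

\begin{example}\label{ex:isofibrant}
Theorem~\ref{thm:uniqueness} is false without isofibrancy. Let $\TI(\mathcal C)$ have tight category $\mathcal C$, only identity loose morphisms, and one cell for each tight morphism. A lax double functor into it from a connected category is just an object of $\mathcal C$. Let $\Cat^c$ and $\Lens^c$ consist of the connected categories and the delta lenses with connected base. Then both
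\[
\Idx{\SMULT\times\TI(\Cat^c)}\qquad\text{and}\qquad\Idx{\TI(\Lens^c)}
\]
are equivalent to the free coproduct completion of $\Lens^c\times\Cat^c$. In the second double category every loose morphism is an identity, whereas the first has loose morphisms which are not isomorphic to identities. So no reorientation makes them equivalent.
\end{example}

\begin{thebibliography}{99}

\bibitem{Arkor} N.~Arkor, \emph{Exponentiable virtual double categories and presheaves for double categories}, arXiv:2508.11611 (2025).

\bibitem{BW} M.~Barr and C.~Wells, \emph{Toposes, Triples and Theories}, Springer, 1985.

\bibitem{BCSW} R.~Betti, A.~Carboni, R.~Street, and R.~Walters, \emph{Variation through enrichment}, J. Pure Appl. Algebra \textbf{29} (1983).

\bibitem{Blom} T.~Blom, \emph{On the straightening of every functor}, arXiv:2408.16539 (2024).

\bibitem{BFB} M.~Bullejos, E.~Faro, and V.~Blanco, \emph{A full and faithful nerve for 2-categories}, arXiv:math/0406615 (2004).

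\bibitem{CLW} A.~Carboni, S.~Lack, and R.~F.~C.~Walters, \emph{Introduction to extensive and distributive categories}, J. Pure Appl. Algebra \textbf{84} (1993).

\bibitem{Clarke20} B.~Clarke, \emph{Internal lenses as functors and cofunctors}, arXiv:2009.06835 (2020).

\bibitem{Clarke25} B.~Clarke, \emph{The Grothendieck construction for delta lenses}, arXiv:2502.21288 (2025).

\bibitem{CLPS} G.~Cruttwell, M.~Lambert, D.~Pronk, and M.~Szyld, \emph{Double fibrations}, arXiv:2205.15240 (2022).

\bibitem{DXC} Z.~Diskin, Y.~Xiong, and K.~Czarnecki, \emph{From state- to delta-based bidirectional model transformations: the asymmetric case}, J. Object Technol. \textbf{10} (2011).

\bibitem{Duskin} J.~Duskin, \emph{Simplicial matrices and the nerves of weak $n$-categories I: nerves of bicategories}, Theory Appl. Categ. \textbf{9} (2002).

\bibitem{Grandis} M.~Grandis, \emph{Higher Dimensional Categories: From Double to Multiple Categories}, World Scientific, 2019.

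\bibitem{Hermida} C.~Hermida, \emph{Representable multicategories}, Adv. Math. \textbf{151} (2000).

\bibitem{JR} M.~Johnson and R.~Rosebrugh, \emph{Delta lenses and opfibrations}, Electron. Commun. EASST \textbf{57} (2013).

\bibitem{Kawase} Y.~Kawase, \emph{Double categories of profunctors}, arXiv:2504.11099 (2025).

\bibitem{LP} S.~Lack and S.~Paoli, \emph{2-nerves for bicategories}, arXiv:math/0607271 (2006).

\bibitem{Lambert} M.~Lambert, \emph{Discrete double fibrations}, Theory Appl. Categ. \textbf{37} (2021), 671--708.

\bibitem{Pare} R.~Par\'e, \emph{Yoneda theory for double categories}, Theory Appl. Categ. \textbf{25} (2011), 436--489.

\bibitem{PA} D.~Pavlovi\'c and S.~Abramsky, \emph{Specifying interaction categories}, in: Category Theory and Computer Science, Springer, 1997.

\bibitem{Schultz} P.~Schultz, \emph{Regular and exact (virtual) double categories}, arXiv:1505.00712 (2015).

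\bibitem{Toen} B.~To\"en, \emph{Vers une axiomatisation de la th\'eorie des cat\'egories sup\'erieures}, $K$-Theory \textbf{34} (2005).

\end{thebibliography}

\end{document}
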